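\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
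\newcommand{\Fub}{\operatorname{Fub}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Non-abelian duality]{Crossed products of operator algebras: non-abelian duality and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any locally compact group, let $\Sigma\subseteq G$ be any closed submonoid and let $G$ act on an operator algebra $\A$. We obtain a completely isometric isomorphism
\[
\big(\A\otimes\K(G,\Sigma)\big)\rtimes_{\alpha\otimes\Ad\rho}G\simeq(\A\rtimes_\alpha\Sigma)\otimes\K\big(L^2(G)\big)
\]
for both reduced and relative full crossed products. Here $\K(G,\Sigma)$ consists of the compact operators in the CSL algebra determined by $\Sigma$. This removes the commutativity, countability, antisymmetry and regularity assumptions from a theorem of Katsoulis and Ramsey.

Their parametrization of the ideals invariant by the dual action does not survive in this generality, and we determine its exact range. It holds for all dynamical systems if and only if $\Sigma$ has an approximation property. For $\Sigma=G$ this is the Haagerup--Kraus property in the reduced case and amenability in the full case. We deduce a converse to the $\ca$-algebraic slice map theorem of Crann and Neufang for all locally compact groups. Finally, the identity $\dg(\A\rtimes^rG)=\dg(\A)\rtimes^rG$ is shown to hold for groups with the approximation property and to fail for every non-exact group.
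\end{abstract}

\maketitle

\section{Introduction}

Katsoulis and Ramsey developed a theory of crossed products for non-selfadjoint operator algebras in \cite{KR1}, and in \cite{KR2} they related it to the older theory of semicrossed products. Their setting is a second countable \emph{abelian} group $G$ with a closed subsemigroup $\Sigma$ which satisfies $\Sigma\cap\Sigma^{-1}=\{1\}$ and is the closure of its interior. The main theorem of \cite{KR2} is a stable isomorphism
\begin{equation}\label{intro}
\A\rtimes_\alpha\Sigma\sim_s\big(\A\otimes\K(G,\Sigma)\big)\rtimes_{\alpha\otimes\Ad\rho}G .
\end{equation}
It comes with a lattice isomorphism between the invariant ideals of $\A\otimes\K(G,\Sigma)$ and the ideals of $\A\rtimes_\alpha\Sigma$ invariant by the dual action, which extends work of Peters \cite{Pet} and of Gootman and Lazar \cite{GL}. The proofs rest on the dual group and on the density of rank-one operators in certain CSL algebras. Our purpose is to find out how far these two results go when neither tool is available.

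For the stable isomorphism there is no obstruction. Theorem~\ref{stable} establishes \eqref{intro} for every locally compact group, every closed submonoid and every operator algebra, for reduced as well as relative full crossed products. If $\Sigma$ is the closure of its interior, the semicrossed product is the usual one. In general it has to be defined through supports, and Example~\ref{null} shows that \eqref{intro} is false otherwise. Example~\ref{universal} shows that the isomorphism does not lift to the universal crossed product of \cite{KR1}. The theorem is a special case of a correspondence between subspaces of $\C\rtimes G$ and $C_0(G)$-bimodules in $\C\otimes\K(L^2(G))$ (Theorem~\ref{corr}).

The $\ca$-algebraic background here is the duality of Imai--Takai \cite{IT} and Katayama \cite{Kat}. Versions of it are known for $\ca$-operator systems \cite{AEN} and for dual operator spaces \cite{And}, and a weak* correspondence between ideals of the Fourier algebra and masa bimodules appears in \cite{AKT}. The closest result for operator algebras is the Katayama duality of Brix, Bruce and Dor-On \cite[Theorem 3.3]{BBD}. It concerns normal coactions of discrete groups, and it yields the discrete reduced case of \eqref{intro} once the crossed product by the dual coaction is identified.

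Section~\ref{ideals} deals with ideals, where the situation is different. The invariant ideals of $\A\otimes\K(G,\Sigma)$ always parametrize the \emph{graded} ideals of $\A\rtimes_\alpha\Sigma$ (Theorem~\ref{graded}). In Theorem~\ref{sharp} we prove that these exhaust the ideals invariant by the dual coaction, for all $\A$, precisely when $\Sigma$ has an approximation property, which is a condition on the algebra $\bbC\rtimes\Sigma$ alone. In the reduced case it is satisfied by every closed submonoid of a group with the approximation property (AP) of Haagerup and Kraus \cite{HK}, and for $\Sigma=G$ it is equivalent to the AP. The parametrization therefore fails for $\SL_3(\bbR)$ and $\SL_3(\bbZ)$, even for unital commutative $\A$. It may also hold for one generating cone of a group and fail for another (Example~\ref{twocones}).

Crann and Neufang \cite{CN} proved that the AP implies a slice map property for reduced $\ca$-crossed products; see also Suzuki \cite{Su2}. The converse is known for discrete groups \cite{HK,Su1}, and its weak* analogue is due to Andreou \cite{And} for groups and to Crann, De Ro and Krajczok \cite{CDK} for quantum groups. Corollary~\ref{slice} gives the norm closed converse for all locally compact groups, which to our knowledge is new. As in \cite{And}, duality is used to manufacture the required action.

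In Section~\ref{diagonal} we turn to \cite[Problem 5]{KR1}, which concerns the diagonal of a crossed product. The natural formula was verified for discrete amenable groups in \cite{KR1} and for compact abelian groups in \cite{KR2}. We show that, for reduced crossed products, it is equivalent to the slice map property for invariant $\ca$-subalgebras. Hence it holds for all groups with the AP and is false in general.

\section{Stable isomorphisms of semicrossed products}\label{stablesection}

Throughout, $G$ is a locally compact group with left Haar measure and modular function $\Delta$. The regular representations are $\lambda_s\xi(t)=\xi(s^{-1}t)$ and $\rho_s\xi(t)=\Delta(s)^{1/2}\xi(ts)$. We put $\K=\K(L^2(G))$ and $\omega_{\xi,\eta}(T)=\langle T\xi,\eta\rangle$, and we let $C_0(G)$ act on $L^2(G)$ by multiplication. Square brackets denote closed linear span, tensor products are spatial, and ideals are closed and two-sided. For $\Omega\subseteq G$, the space $C_c(\Omega,X)$ consists of the continuous $X$-valued functions on $G$ with compact support inside $\Omega$.

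We write $A(G)$ and $B(G)$ for the Fourier and Fourier--Stieltjes algebras and set $A_c(G)=A(G)\cap C_c(G)$. Recall from \cite{Eym} that $A(G)$ is an ideal of $B(G)$, that translations act continuously and isometrically on $A(G)$, and that $A_c(G)$ is dense in $A(G)$ and contains a function equal to $1$ on any given compact set.

A \emph{dynamical system} $(\A,G,\alpha)$ is a closed invariant subalgebra $\A$ of a $\ca$-dynamical system $(\C,G,\alpha)$. Any continuous action by completely isometric automorphisms is of this form, with $\C$ the $\ca$-envelope. No approximate unit is assumed.

The symbol $\rtimes$ stands for either the full or the reduced crossed product, \emph{the same choice being made throughout each statement}. We write $\rtimes^r$ to single out the reduced one. Put
\[
\B=\C\rtimes G,\qquad \T(G)=\bbC\rtimes G,
\]
so that $\T(G)$ is $\ca(G)$ or $\ca_r(G)$. We regard $\C$ and the canonical unitaries $U_s$ as multipliers of $\B$, identify $f\in C_c(G,\C)$ with $\int f(s)U_s\,ds$, and let $U\colon\T(G)\to M(\B)$ be the integrated form. If $X\subseteq\C$ is a closed invariant subspace, $X\rtimes G$ is the closure of $C_c(G,X)$ in $\B$. For $X=\A$ this is the relative crossed product in the sense of \cite{KR1}. The reduced version does not depend on $\C$, and for amenable $G$ all the crossed products considered in \cite{KR1} agree.

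We need some standard facts about $\B$; see \cite{Wil} and \cite[Appendix A]{EKQR}. The dual coaction $\hat\alpha\colon\B\to M(\B\otimes\T(G))$, given by $c\mapsto c\otimes1$ and $U_s\mapsto U_s\otimes s$, is injective. The algebra $\B$ is a contractive Banach $B(G)$-module with $u\cdot f=uf$ for $f\in C_c(G,\C)$. If $\delta=(\id\otimes\lambda)\circ\hat\alpha$, then
\begin{equation}\label{module}
(\id\otimes\omega_{\xi,\eta})\delta(x)=u\cdot x,\qquad\text{where }u(s)=\langle\lambda_s\xi,\eta\rangle .
\end{equation}
The regular representation $\Lambda\colon\B\to M(\C\otimes\K)$ sends $c$ to the function $t\mapsto\alpha_t^{-1}(c)$ and $U_s$ to $1\otimes\lambda_s$. Its slices $S_{\xi,\eta}=(\id\otimes\omega_{\xi,\eta})\circ\Lambda$ satisfy
\[
S_{\xi,\eta}(f)=\iint\alpha_t^{-1}(f(s))\,\xi(s^{-1}t)\overline{\eta(t)}\,ds\,dt .
\]
Concentrating $f,\xi,\eta$ near the identity, we see that a closed invariant subspace $X$ is recovered from its crossed product:
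\begin{equation}\label{recover}
X=\big[S_{\xi,\eta}(x)\mid x\in X\rtimes G,\ \xi,\eta\in L^2(G)\big].
\end{equation}

Let $\D=\C\otimes\K$ and $\beta=\alpha\otimes\Ad\rho$, and let $V_s$ be the canonical unitaries of $\D\rtimes_\beta G$. Crossed products of subspaces of $\D$ are formed inside $\D\rtimes_\beta G$. Let $W\in M(\B\otimes C_0(G))\subseteq M(\B\otimes\K)$ be the unitary given by $t\mapsto U_t$. The following form of duality is well known.

\begin{proposition}\label{Psi}
There is a $*$-isomorphism $\Psi\colon\D\rtimes_\beta G\to\B\otimes\K$ whose extension to multipliers satisfies
\[
\Psi(z)=WzW^*\quad(z\in\D),\qquad\Psi(V_s)=1\otimes\rho_s .
\]
It fixes $1\otimes C_0(G)$ pointwise, and $\Psi\circ\Lambda=\delta$.
\end{proposition}

\begin{proof}
The actions $\beta$ and $\alpha\otimes\id$ are exterior equivalent through the cocycle $1\otimes\rho$. Hence $z\mapsto z$, $V_s\mapsto U_s\otimes\rho_s$ defines an isomorphism of $\D\rtimes_\beta G$ onto $\D\rtimes_{\alpha\otimes\id}G=\B\otimes\K$, for either completion. Compose it with $\Ad W$. The identities $U_tU_sU_{ts}^*=1$, $U_tU_{s^{-1}t}^*=U_s$ and $U_t\alpha_t^{-1}(c)U_t^*=c$ give, respectively,
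\[
W(U_s\otimes\rho_s)W^*=1\otimes\rho_s,\quad W(1\otimes\lambda_s)W^*=U_s\otimes\lambda_s,\quad W\Lambda(c)W^*=c\otimes1.\qedhere
\]
\end{proof}

For $z\in\D$ define $P_{\xi,\eta}(z)=(\id\otimes\omega_{\xi,\eta})\Psi(z)$, so that $\|P_{\xi,\eta}\|\le\|\xi\|\|\eta\|$. Integral operators with kernels $k\in C_c(G\times G,\C)$ are dense in $\D$, and for such an operator $z$ and $\xi,\eta\in C_c(G)$ we have
\begin{equation}\label{P}
P_{\xi,\eta}(z)=\iint\overline{\eta(t)}\,\alpha_t(k(t,r))\,\xi(r)\,U_{tr^{-1}}\,dt\,dr .
\end{equation}
The substitution $s=tr^{-1}$ shows that this belongs to $C_c(G,\C)$. Thus $P_{\xi,\eta}$ maps $\D$ into $\B$. Acting on \eqref{P} by $u\in B(G)$ inserts the factor $u(tr^{-1})$. By continuity, for all $z\in\D$ and every scalar $\mu$,
\begin{equation}\label{local}
u\cdot P_{\xi,\eta}(z)=\mu P_{\xi,\eta}(z)\quad\text{if }u\equiv\mu\text{ on }(\supp\eta)(\supp\xi)^{-1}.
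\end{equation}

\begin{definition}
A closed subspace $Z\subseteq\D$ is \emph{admissible} if it is $\beta$-invariant and a $C_0(G)$-bimodule. A closed subspace $Y\subseteq\B$ is \emph{$\hat\alpha$-invariant} if $A(G)\cdot Y\subseteq Y$, and \emph{graded} if $[A(G)\cdot Y]=Y$. For admissible $Z$ and any subset $Y\subseteq\B$ we put
\[
Z^\flat=\big[P_{\xi,\eta}(z)\mid z\in Z,\ \xi,\eta\in C_c(G)\big],\qquad Y^\sharp=\big[C_0(G)\Lambda(Y)C_0(G)\big].
\]
\end{definition}

If $G$ is abelian, then $A(G)\simeq L^1(\hat G)$, and both conditions on $Y$ mean invariance by the dual action. If $G$ is discrete, the graded subspaces are those spanned by elements of the form $cU_s$.

\begin{theorem}\label{corr}
Let $(\C,G,\alpha)$ be a $\ca$-dynamical system.
\begin{itemize}
\item[(i)] If $Z$ is admissible, then $Z^\flat$ is graded and $\Psi(Z\rtimes G)=Z^\flat\otimes\K$.
\item[(ii)] If $Y\subseteq\B$, then $Y^\sharp$ is admissible and $(Y^\sharp)^\flat=[A(G)\cdot Y]$.
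\item[(iii)] The map $Z\mapsto Z^\flat$ is an order isomorphism from the admissible subspaces onto the graded ones, with inverse $Y\mapsto Y^\sharp$. Moreover, $[Z_1Z_2]^\flat=[Z_1^\flat Z_2^\flat]$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The space $Z\rtimes G$ is stable under multiplication on either side by $V_s$ and by $C_0(G)$. Hence $N=\Psi(Z\rtimes G)$ is a closed bimodule over $1\otimes[C_0(G)\rho(C_c(G))]=1\otimes\K$. Multiplying by finite rank operators shows that $N=Y\otimes\K$, where $Y$ is the closed span of the slices of $N$. Now $N$ is spanned by the elements $\Psi(z)(1\otimes\rho(h))$ with $z\in Z$ and $h\in C_c(G)$, whose slices are $P_{\rho(h)\xi,\eta}(z)$. So $Y=Z^\flat$.

By \eqref{local}, $Z^\flat\subseteq[A(G)\cdot Z^\flat]$. For the other inclusion, write $u\in A(G)$ as $u(s)=\langle\lambda_s\zeta,\zeta'\rangle$ and let $(e_j)$ be an orthonormal basis of $L^2(G)$. Then $u(tr^{-1})=\sum_ja_j(r)\overline{b_j(t)}$, where $a_j(r)=\langle\lambda_r^*\zeta,e_j\rangle$ and $b_j(t)=\langle\lambda_t^*\zeta',e_j\rangle$. Since
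\[
\sum_j\|a_j\xi\|\,\|b_j\eta\|\le\|\zeta\|\|\zeta'\|\|\xi\|\|\eta\|,
\]
formula \eqref{P} and continuity give $u\cdot P_{\xi,\eta}(z)=\sum_jP_{a_j\xi,b_j\eta}(z)\in Z^\flat$.

(ii) If $f,g\in C_c(G)$ and $y\in C_c(G,\C)$, then $f\Lambda(y)g$ has a continuous compactly supported kernel. Thus $Y^\sharp\subseteq\D$. It is admissible because $\beta$ fixes $\Lambda(\B)$ and preserves $C_0(G)$. By Proposition~\ref{Psi} and \eqref{module},
\[
P_{\xi,\eta}\big(f\Lambda(y)g\big)=u\cdot y,\qquad u(s)=\langle\lambda_sg\xi,\bar f\eta\rangle,
\]
and these functions $u$ are dense in $A(G)$.

(iii) By (i) and \eqref{recover}, applied to $(\D,G,\beta)$, we have $Z_1\subseteq Z_2$ if and only if $Z_1^\flat\subseteq Z_2^\flat$. By (ii) every graded $Y$ equals $(Y^\sharp)^\flat$. Finally, $Z\rtimes G=[Z\,V(C_c(G))]=[V(C_c(G))\,Z]$, so that $[(Z_1\rtimes G)(Z_2\rtimes G)]=[Z_1Z_2]\rtimes G$. Apply $\Psi$.
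\end{proof}

From now on $\Sigma$ is a \emph{closed submonoid} of $G$, that is, a closed set with $1\in\Sigma$ and $\Sigma\Sigma\subseteq\Sigma$. We call $\Sigma$ a \emph{cone} if it is also the closure of its interior $\Sigma^\circ$. We never assume that $\Sigma\cap\Sigma^{-1}=\{1\}$; in particular $G$ is a cone.

A Borel set $E$ is \emph{increasing} if $\Sigma E\subseteq E$. The projections $\chi_E$ with $E$ increasing determine a CSL algebra on $L^2(G)$, and $\K(G,\Sigma)$ denotes the compact operators in it. In the setting of \cite{KR2} this is their algebra $\K(G,\Sigma,\mu)$. A compact operator $T$ belongs to $\K(G,\Sigma)$ if and only if
\begin{equation}\label{CSL}
\chi_{L'}T\chi_L=0\quad\text{for all compact }L,L'\text{ with }L'L^{-1}\cap\Sigma=\emptyset .
\end{equation}
Indeed, \eqref{CSL} is necessary because $\Sigma L$ is a closed increasing set containing $L$ and missing $L'$, and it is sufficient by inner regularity. Right translates of increasing sets are increasing, so $\K(G,\Sigma)$ is an admissible subspace of $\K$.

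\begin{definition}\label{semi}
Let $\T_c(\Sigma)$ be the space of all $x\in\T(G)$ which have compact support in $\Sigma$. This means that $v\cdot x=x$ for some $v\in A_c(G)$, and that $u\cdot x=0$ whenever $u\in A_c(G)$ and $\supp u\cap\Sigma=\emptyset$. Let $\T(\Sigma)$ be its closure. For a closed invariant subspace $X\subseteq\C$, the \emph{semicrossed product} is
\[
X\rtimes_\alpha\Sigma=\big[X\,U(\T(\Sigma))\big]\subseteq\B .
\]
\end{definition}

Clearly $\T(\Sigma)$ is a graded $B(G)$-submodule of $\T(G)$ which contains $L^1(\Sigma)$. The next lemma replaces the CSL theory used in \cite{KR2}. Its second part shows that for cones, Definition~\ref{semi} agrees with those of \cite{KR2} and of McAsey and Muhly \cite{MM}.

\begin{lemma}\label{scalar}
\textup{(i)} For $\C=\bbC$ we have $\K(G,\Sigma)^\flat=\T(\Sigma)$, and therefore
\[
\K(G,\Sigma)=[C_0(G)\lambda(\T(\Sigma))C_0(G)].
\]

\textup{(ii)} If $\Sigma$ is a cone, then $X\rtimes_\alpha\Sigma$ is the closure of each of $C_c(\Sigma^\circ,X)$, $C_c(\Sigma,X)$ and $L^1(\Sigma,X)$, and $\K(G,\Sigma)$ has a contractive approximate unit.
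\end{lemma}

\begin{proof}
(i) Let $x\in\T_c(\Sigma)$, and let $\xi,\eta$ be supported in sets $L,L'$ as in \eqref{CSL}. The function $u(s)=\langle\lambda_s\xi,\eta\rangle$ is supported in $L'L^{-1}$, so $u\cdot x=0$. If $v\in A_c(G)$ equals $1$ on $\supp u$, then $\langle\lambda(x)\xi,\eta\rangle=\langle x,uv\rangle=\langle u\cdot x,v\rangle=0$. Thus $\T(\Sigma)^\sharp\subseteq\K(G,\Sigma)$, that is, $\T(\Sigma)\subseteq\K(G,\Sigma)^\flat$.

Conversely, let $T\in\K(G,\Sigma)$ and $\xi,\eta\in C_c(G)$. By \eqref{local}, $P_{\xi,\eta}(T)$ is fixed by an element of $A_c(G)$. Let $u\in A_c(G)$ have support disjoint from $\Sigma$. Using partitions of unity, write $\xi=\sum\xi_i$ and $\eta=\sum\eta_j$ as finite sums so that each set $(\supp\eta_j)(\supp\xi_i)^{-1}$ misses either $\Sigma$ or $\supp u$. In the first case $P_{\xi_i,\eta_j}(T)=0$, by \eqref{CSL} and because $W$ commutes with multiplication operators. In the second case $u\cdot P_{\xi_i,\eta_j}(T)=0$ by \eqref{local}. Hence $P_{\xi,\eta}(T)\in\T_c(\Sigma)$.

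(ii) Since $1$ is in the closure of $\Sigma^\circ$, there is an approximate unit for $L^1(G)$ consisting of probability densities $h\in C_c(\Sigma^\circ)$. Let $f$ run through an approximate unit of $C_0(G)$ in $C_c(G)$. The operators $f\lambda(h)f$ are then contractions in $\K(G,\Sigma)$ which tend to $1$ in the strong* topology, so they form an approximate unit.

Let $T\in\K(G,\Sigma)$. It is a norm limit of operators $T'=\lambda(h)fTf\lambda(h)$. Such an operator has the kernel $k(t,r)=\langle fTfh_r,h^t\rangle$, where
\[
h_r(q)=\Delta(r)^{-1}h(qr^{-1}),\qquad h^t(q)=\Delta(q)^{-1}h(tq^{-1}).
\]
This kernel is continuous and compactly supported. If $L=\supp h$, then $h_r$ and $h^t$ are supported in $Lr$ and $L^{-1}t$. By \eqref{CSL}, $k(t,r)=0$ unless $tr^{-1}\in L\Sigma L$, which is a closed subset of $\Sigma^\circ$. So $P_{\xi,\eta}(T')\in C_c(\Sigma^\circ)$ by \eqref{P}. By (i), $C_c(\Sigma^\circ)$ is dense in $\T(\Sigma)$. Since $C_c(\Sigma^\circ)\subseteq C_c(\Sigma)\subseteq L^1(\Sigma)\subseteq\T(\Sigma)$, the claim about $X$ follows by considering elementary tensors.
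\end{proof}

We can now prove the stable isomorphism in full generality.

\begin{theorem}\label{stable}
Let $(\A,G,\alpha)$ be a dynamical system over a locally compact group and let $\Sigma\subseteq G$ be a closed submonoid. Then $\A\rtimes_\alpha\Sigma$ is an operator algebra and $\Psi$ restricts to a completely isometric isomorphism
\[
\big(\A\otimes\K(G,\Sigma)\big)\rtimes_{\alpha\otimes\Ad\rho}G\simeq(\A\rtimes_\alpha\Sigma)\otimes\K\big(L^2(G)\big),
\]
for both the reduced and the relative full crossed products. More generally, $(X\otimes\K(G,\Sigma))^\flat=X\rtimes_\alpha\Sigma$ for each closed invariant subspace $X\subseteq\C$.
\end{theorem}

\begin{proof}
The space $X\rtimes_\alpha\Sigma$ is graded, because $u\cdot(aU(x))=aU(u\cdot x)$ and $\T(\Sigma)$ is graded. The map which sends $F$ to $t\mapsto\alpha_t^{-1}(F(t))$ is an isometry of $C_0(G,X)$ onto itself, so $[C_0(G)\Lambda(X)]=X\otimes C_0(G)$. By Lemma~\ref{scalar}(i),
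\begin{align*}
(X\rtimes_\alpha\Sigma)^\sharp&=\big[C_0(G)\Lambda(X)\big(1\otimes\lambda(\T(\Sigma))\big)C_0(G)\big]\\
&=X\otimes\big[C_0(G)\lambda(\T(\Sigma))C_0(G)\big]=X\otimes\K(G,\Sigma).
\end{align*}
All the assertions now follow from Theorem~\ref{corr}, as $\A\otimes\K(G,\Sigma)$ is an algebra.
\end{proof}

The next two examples show that the formulation of Theorem~\ref{stable} is not a matter of convenience.

\begin{example}\label{null}
\textit{If the semicrossed product is defined by $C_c(\Sigma,\A)$ or by $L^1(\Sigma,\A)$, then \eqref{intro} fails for a closed submonoid of $\bbR\times\bbZ$.}
\end{example}

\noindent Rudin \cite{Rud} constructed a rationally independent compact set $E\subseteq\bbR$ carrying a probability measure $\nu$ with $\hat\nu\in C_0(\bbR)$. Let $E_n$ be the $n$-fold sum $E+\dots+E$, and put
\[
\Sigma=\{(0,0)\}\cup\bigcup_{n\ge1}E_n\times\{n\}.
\]
Each $E_n$ is a null set. Otherwise $E$ would generate $\bbR$ by the Steinhaus theorem, and $\bbR$ would be a free abelian group. Hence $L^1(\Sigma)=0$. On the other hand, $\nu\times\delta_1$ is a non-zero element of $\T_c(\Sigma)$, and so $\K(G,\Sigma)\rtimes G\neq0$. The use of thin sets to produce such compact operators goes back to Froelich \cite{Fro}.

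\begin{example}\label{universal}
\textit{The isomorphism of Theorem~\ref{stable} does not lift to the universal crossed product of \cite{KR1}, even for $\A=\bbC$ and a discrete group.}
\end{example}

\noindent Let $F$ be a non-amenable discrete group, $G=F\times\bbZ$ and $\Sigma=\{1\}\cup(F\times\bbZ_{\ge1})$. By Bo\.zejko \cite{Boz}, $F$ has a Herz--Schur multiplier $w\notin B(F)$. After scaling we may write $w(gh^{-1})=\langle\xi_h,\eta_g\rangle$ with unit vectors $\xi_h,\eta_g$. An operator $T\in\K(G,\Sigma)$ is block lower triangular with respect to $\bbZ$, and its block diagonal $T_0$ is a diagonal matrix. Let $T_1'$ be its first block subdiagonal, with the entry at $((g,n+1),(h,n))$ multiplied by $w(gh^{-1})$. Then
\[
\theta(T)=\begin{bmatrix}T_0&0\\T_1'&T_0\end{bmatrix}
\]
is a non-degenerate representation, covariant for $\rho\oplus\rho$. It is a direct sum of compressions to $\ell^2(F\times\{n,n+1\})$, each followed by Schur multiplication with the Gram matrix of the unit vectors $\xi_h,\eta_g$. So it is completely contractive, and it integrates to the universal crossed product.

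For $f\in C_c(F)$ let $x_f=\sum_gf(g)\,e_{1,\gamma_g^{-1}}V_{\gamma_g}$, where $\gamma_g=(g,1)$ and the $e_{t,r}$ are matrix units. The integrated representation sends $x_f$ to a matrix with lower corner $\sum_gf(g)w(g)e_{1,1}$. However, $\Psi(x_f)=\sum_gf(g)U_{\gamma_g}\otimes e_{1,1}$ has full norm $\|f\|_{\ca(F)}$. Since $w\notin B(F)$, the canonical map from the universal crossed product to $\T(\Sigma)\otimes\K$ is not bounded below. The first examples in which universal and relative full crossed products differ are due to Harris and Kim \cite{HaK}.

\section{Invariant ideals by the dual coaction}\label{ideals}

We begin with the part of the parametrization which needs no hypothesis. Suppose that $\A$ is approximately unital and $\Sigma$ is a cone, as in \cite{KR2}. Then $\A\otimes\K(G,\Sigma)$ is approximately unital by Lemma~\ref{scalar}(ii), so its ideals are $C_0(G)$-bimodules. In that case ``admissible ideal'' simply means ``$(\alpha\otimes\Ad\rho)$-invariant ideal''.

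\begin{theorem}\label{graded}
For every dynamical system $(\A,G,\alpha)$ and every closed submonoid $\Sigma$, the map $\J\mapsto\J^\flat$ is a complete lattice isomorphism from the admissible ideals of $\A\otimes\K(G,\Sigma)$ onto the graded ideals of $\A\rtimes_\alpha\Sigma$.
\end{theorem}

\begin{proof}
By Theorem~\ref{stable} and the product formula in Theorem~\ref{corr}(iii), an admissible subspace $\J$ is an ideal of $\A\otimes\K(G,\Sigma)$ if and only if $\J^\flat$ is an ideal of $\A\rtimes_\alpha\Sigma$. The admissible ideals form a complete lattice, and an order isomorphism preserves all suprema and infima.
\end{proof}

It remains to decide when every $\hat\alpha$-invariant ideal is graded. We let $B(G)$ act on $\K(\ell^2)\otimes\T(G)$ through the second factor.

\begin{definition}\label{AP}
A closed submonoid $\Sigma$ has the \emph{approximation property} (reduced or full, according to the completion) if there is a net $(u_i)$ in $A_c(G)$ such that $\|u_i\cdot y-y\|\to0$ for all $y\in\K(\ell^2)\otimes\T(\Sigma)$.
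\end{definition}

By \cite[Theorem 1.9]{HK}, the group $G$ has the AP if and only if the submonoid $\Sigma=G$ has the reduced approximation property. In that case so does every closed submonoid. The full approximation property for $\Sigma=G$ is equivalent to amenability. Indeed, for amenable groups the two completions agree and the AP holds, while by \eqref{module} the algebra $A(G)$ annihilates the kernel of $\lambda$ on $\ca(G)$.

Definition~\ref{AP} involves only a trivial action. The next lemma transfers it to all actions. Its last step is borrowed from the description in \cite{HK} of the predual of the completely bounded multipliers. The additional difficulty here is to stay inside $\Sigma$.

\begin{lemma}\label{transfer}
Let $x\in\C\rtimes_\alpha\Sigma$ and $\phi\in\B^*$. There exist $y\in\K(\ell^2)\otimes\T(\Sigma)$ and $\psi\in(\K(\ell^2)\otimes\T(G))^*$ such that
\[
\phi(u\cdot x)=\psi(u\cdot y)\quad\text{for all }u\in B(G).
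\]
\end{lemma}

\begin{proof}
We may assume that $\|\phi\|\le1$. Let $\mathcal F$ be the set of functionals $u\mapsto\psi(u\cdot y)$ on $B(G)$, where, for some $n$, the elements $y\in M_n\otimes\T(\Sigma)$ and $\psi\in(M_n\otimes\T(G))^*$ have norm at most $1$.

Represent $\B$ faithfully and non-degenerately on a Hilbert space $H$. For a finite rank projection $p$ on $H$, define
\[
E_p\colon\B\to pB(H)p\otimes\T(G),\qquad E_p(b)=(p\otimes1)\hat\alpha(b)(p\otimes1).
\]
This is a contraction which sends $f\in C_c(G,\C)$ to the function $s\mapsto pf(s)U_sp$. In particular it is a $B(G)$-module map. For $c\in\C$ and $a\in\T(\Sigma)$, the entries of $E_p(cU(a))$ have the form $w\cdot a$ with $w(s)=\langle cU_sh,h'\rangle$, so they lie in $\T(\Sigma)$.

Let $\Phi$ be the set of all functionals $\psi\circ E_p$ with $\|\psi\|\le1$. We have just seen that
\begin{equation}\label{inF}
\big(u\mapsto\phi'(u\cdot b)\big)\in\|b\|\,\mathcal F\quad\text{for }\phi'\in\Phi,\ b\in\C\rtimes_\alpha\Sigma .
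\end{equation}
The set $\Phi$ is absolutely convex. Since $\hat\alpha$ is injective, $\|b\|=\sup_p\|E_p(b)\|$. By the bipolar theorem, $\Phi$ is weak* dense in the unit ball of $\B^*$.

Now fix a non-zero finite sum $b=\sum_jc_jU(a_j)$ with $c_j\in\C$ and $a_j\in\T_c(\Sigma)$, and choose $v\in A_c(G)$ with $v\cdot b=b$. Define $R\colon\B^*\to\T(\Sigma)$ by
\[
R(\sigma)=\sum_jw_j\cdot a_j,\qquad w_j(s)=\sigma(c_jU_s),
\]
where $\sigma$ is extended canonically to $M(\B)$, so that $w_j\in B(G)$. We have
\[
\langle R(\sigma),w\rangle=\sigma(w\cdot b)\quad\text{for all }w\in\T(G)^*\subseteq B(G),
\]
as one checks first for $a_j\in C_c(G)$ and then by continuity. Hence $R$ is weak*-to-weak continuous. By Mazur's theorem there is $\phi'\in\Phi$ with $\|R(\phi-\phi')\|\le\|b\|/\|v\|$. For $u\in B(G)$ we have $u\cdot b=uv\cdot b$ and $uv\in A(G)$, whence
\[
\phi(u\cdot b)=\phi'(u\cdot b)+\big\langle u\cdot R(\phi-\phi'),v\big\rangle .
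\]
By \eqref{inF} and the choice of $\phi'$, both terms on the right define elements of $\|b\|\,\mathcal F$.

The element $x$ is the sum of an absolutely convergent series of such elements $b$. Consequently
\[
\phi(u\cdot x)=\sum_m\varepsilon_m\psi_m(u\cdot y_m),\qquad\varepsilon_m\ge0,\quad\sum_m\varepsilon_m<\infty,
\]
with $y_m,\psi_m$ as in the definition of $\mathcal F$. Choose positive numbers $\tau_m\to0$ with $\sum_m\varepsilon_m/\tau_m<\infty$. Let $y=\bigoplus_m\tau_my_m$, and let $\psi$ be the sum of the functionals $(\varepsilon_m/\tau_m)\psi_m$ applied to the diagonal blocks.
\end{proof}

For a closed invariant subspace $X\subseteq\C$, we define the \emph{Fubini crossed product} by
\[
\Fub(X)=\{x\in\B\mid A(G)\cdot x\subseteq X\rtimes G\}.
\]
By Theorems~\ref{corr} and~\ref{stable}, $x\in\Fub(X)$ if and only if $\{x\}^\sharp\subseteq X\otimes\K$. Therefore
\begin{equation}\label{Fub}
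\Fub(X)=\{x\in\B\mid S_{\xi,\eta}(x)\in X\text{ for all }\xi,\eta\in L^2(G)\}.
\end{equation}
In the reduced case this is the Fubini crossed product of \cite[Section 3.2]{CN} and \cite{UZ}.

Suppose that $x\notin[A(G)\cdot x]$. Then $x$ generates an invariant subspace which is not graded, but this defect may disappear on passing to the ideal generated by $x$. Duality provides a new action for which it persists.

\begin{lemma}\label{persist}
Let $\Sigma$ be a cone, and let $x\in\C\rtimes_\alpha\Sigma$ satisfy $x\notin[A(G)\cdot x]$. Put $Z=\{x\}^\sharp\subseteq\D$. Then there is an element $x'\in\D\rtimes_\beta\Sigma$ which belongs to $\Fub(Z)$ but not to $Z\rtimes_\beta G$.
\end{lemma}

\begin{proof}
Choose a non-zero $k\in C_c(G\times G)$ supported in $(\Sigma^\circ)^{-1}\times\Sigma^\circ$, and denote the corresponding integral operator by $k$ as well. For $y\in C_c(\Sigma^\circ,\C)$, define $F_y\in C_c(G,\D)$ by letting $F_y(s)$ have the kernel
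\[
(t,r)\longmapsto\Delta(r)^{-1}\Delta(s)^{-1/2}\,k(t,rs)\,\alpha_t^{-1}\big(y(tr^{-1})\big).
\]
Since $s=t^{-1}(tr^{-1})(rs)$, we have $F_y\in C_c(\Sigma^\circ,\D)$.

Let $u\in B(G)$ and $\xi,\eta\in C_c(G)$. By \eqref{P},
\begin{align*}
(\id\otimes\omega_{\xi,\eta})\Psi(u\cdot F_y)&=\int u(s)P_{\rho_s\xi,\eta}(F_y(s))\,ds\\
&=\iiint u(s)\overline{\eta(t)}k(t,rs)\xi(rs)\,y(tr^{-1})U_{tr^{-1}}\Delta(r)^{-1}\,ds\,dr\,dt .
\end{align*}
Substituting $q=rs$ and then $g=tr^{-1}$, we obtain
\begin{equation}\label{conj}
(\id\otimes\omega_{\xi,\eta})\Psi(u\cdot F_y)=v\cdot y,\qquad v(g)=\iint u(t^{-1}gq)\overline{\eta(t)}k(t,q)\xi(q)\,dt\,dq .
\end{equation}
Taking $u=1$ shows that $F_y=\Psi^{-1}(y\otimes k)$.

Set $x'=\Psi^{-1}(x\otimes k)$. By Lemma~\ref{scalar}(ii) and continuity, $x'\in\D\rtimes_\beta\Sigma$, and \eqref{conj} holds with $x'$ and $x$ in place of $F_y$ and $y$. If $u\in A(G)$, then $v\in A(G)$, being an integral of translates of $u$. So all the slices of $\Psi(u\cdot x')$ lie in $[A(G)\cdot x]$. By Theorem~\ref{corr},
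\[
\Psi(u\cdot x')\in[A(G)\cdot x]\otimes\K=\Psi(Z\rtimes_\beta G).
\]
Thus $x'\in\Fub(Z)$. On the other hand, $\Psi(x')=x\otimes k\notin[A(G)\cdot x]\otimes\K$.
\end{proof}

The following theorem gives the exact range of validity of the parametrization.

\begin{theorem}\label{sharp}
Let $\Sigma$ be a closed submonoid of a locally compact group $G$, and fix either the reduced or the full completion. The following are equivalent.
\begin{itemize}
\item[(i)] $\Sigma$ has the approximation property.
\item[(ii)] For every $\ca$-dynamical system $(\C,G,\alpha)$ and every $x\in\C\rtimes_\alpha\Sigma$, we have $x\in[A(G)\cdot x]$.
\item[(iii)] For every dynamical system $(\A,G,\alpha)$, the map $\J\mapsto\J^\flat$ is a complete lattice isomorphism from the admissible ideals of $\A\otimes\K(G,\Sigma)$ onto \emph{all} $\hat\alpha$-invariant ideals of $\A\rtimes_\alpha\Sigma$.
\end{itemize}
If $\Sigma$ is a cone, then these are also equivalent to
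\begin{itemize}
\item[(iv)] The conclusion of \textup{(iii)} holds whenever $\A$ is unital and commutative.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If $(u_i)$ is as in Definition~\ref{AP}, then $u_i\cdot x\to x$ weakly by Lemma~\ref{transfer}.

(ii)$\Rightarrow$(iii). By (ii) every $\hat\alpha$-invariant ideal is graded, so Theorem~\ref{graded} applies.

The implication (iii)$\Rightarrow$(iv) is trivial. Suppose now that (i) fails, and let $\C=\K(\ell^2)$ with the trivial action, so that $\C\rtimes\Sigma=\K(\ell^2)\otimes\T(\Sigma)$. There are $\varepsilon>0$ and $y_1,\dots,y_n\in\C\rtimes\Sigma$ such that no $u\in A_c(G)$ satisfies $\|u\cdot y_j-y_j\|<\varepsilon$ for all $j$. Then $x=y_1\oplus\dots\oplus y_n\in\C\rtimes\Sigma$ satisfies $x\notin[A(G)\cdot x]$.

To see that (iii) fails, let $\A$ be the upper right corner of $M_2(\C)$. Then $\A\rtimes\Sigma$ is a copy of $\C\rtimes\Sigma$ with the zero product, and $[\bbC x+A(G)\cdot x]$ is an invariant ideal which is not graded.

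Finally, assume that $\Sigma$ is a cone. Take $Z$ and $x'$ from Lemma~\ref{persist} and put
\[
N=\Fub(Z)\cap(\D\rtimes_\beta\Sigma).
\]
This is a closed $B(G)$-submodule. It is not graded, since $[A(G)\cdot N]\subseteq Z\rtimes_\beta G$ and $x'\in N$. For $d\in\D\rtimes_\beta G$ and $u\in A(G)$ we have
\[
u\cdot(V_sd)=V_s\big(u(s\,\cdot)\cdot d\big),\qquad u\cdot(dV_s)=\big(u(\cdot\,s)\cdot d\big)V_s .
\]
Hence $V_sN\subseteq N$ and $NV_s\subseteq N$ for $s\in\Sigma$. By Lemma~\ref{scalar}(ii), $N$ is a bimodule over $V(\T(\Sigma))$. Consider the unital commutative algebra
\[
\A=\left\{\begin{bmatrix}\mu1&d\\0&\mu1\end{bmatrix}\ \middle|\ \mu\in\bbC,\ d\in\D\right\}\subseteq M_2(\D^+),
\]
where $\D^+$ is the unitization, with the action induced by $\beta$. Then
\[
\A\rtimes\Sigma=\left\{\begin{bmatrix}V(a)&d\\0&V(a)\end{bmatrix}\ \middle|\ a\in\T(\Sigma),\ d\in\D\rtimes_\beta\Sigma\right\}.
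\]
The copy of $N$ in the upper right corner is an invariant ideal which is not graded. So (iv) fails.
\end{proof}

The ideal in the last paragraph is even a $B(G)$-submodule. Thus the theorem is unaffected if invariance is defined using $B(G)$ in place of $A(G)$.

The case $\Sigma=G$ gives the definitive form of the Gootman--Lazar type theorem in \cite[Section 3]{KR2}.

\begin{corollary}\label{GLcor}
Let $G$ be a locally compact group. The map $\I\mapsto\I\rtimes G$ is a complete lattice isomorphism from the $\alpha$-invariant ideals of $\A$ onto the $\hat\alpha$-invariant ideals of $\A\rtimes G$, for every approximately unital $\A$, if and only if $G$ has the AP (reduced case) or $G$ is amenable (full case).
\end{corollary}

\begin{proof}
The ideals of $\A\otimes\K$ are $\K$-bimodules, so the invariant ones are the spaces $\I\otimes\K$ with $\I$ an invariant ideal of $\A$. Also $(\I\otimes\K)^\flat=\I\rtimes G$ by Theorem~\ref{stable}. Apply Theorem~\ref{sharp} and the comments after Definition~\ref{AP}.
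\end{proof}

In the next corollary, the necessity of the slice map condition is the theorem of Crann and Neufang \cite{CN}; the point is that it is also sufficient.

\begin{corollary}\label{slice}
A locally compact group $G$ has the AP if and only if, for reduced crossed products, $\Fub(X)=X\rtimes^rG$ for every $\ca$-dynamical system $(\C,G,\alpha)$ and every closed invariant subspace $X\subseteq\C$.
\end{corollary}

\begin{proof}
If $G$ has the AP and $x\in\Fub(X)$, then $x\in[A(G)\cdot x]\subseteq X\rtimes^rG$ by Theorem~\ref{sharp}. If not, then condition (ii) of that theorem fails for $\Sigma=G$, and Lemma~\ref{persist} gives $\Fub(Z)\neq Z\rtimes^rG$.
\end{proof}

Lafforgue and de la Salle \cite{LS} proved that $\SL_3(\bbR)$ and $\SL_3(\bbZ)$ do not have the AP. So the parametrization fails for these groups, although both are exact. For proper cones the answer depends on the cone and not just on the group it generates.

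\begin{example}\label{twocones}
\textit{The group $G=\SL_3(\bbZ)\times\bbZ$ contains generating cones $\Sigma_1,\Sigma_2$ with $\Sigma_j\cap\Sigma_j^{-1}=\{1\}$, such that for reduced crossed products the parametrization fails for $\Sigma_1$ and holds for $\Sigma_2$.}
\end{example}

\noindent Write $\Gamma=\SL_3(\bbZ)$ and let $|\cdot|$ be a word length on $\Gamma$. Put
\[
\Sigma_1=\{1\}\cup(\Gamma\times\bbZ_{\ge1}),\qquad\Sigma_2=\{(g,n)\mid |g|\le n\}.
\]
The span of $\Gamma\times\{1\}$ in $\T(\Sigma_1)$ is a completely isometric copy of $\ca_r(\Gamma)$, on which $u\in A_c(G)$ acts through the function $g\mapsto u(g,1)$. The approximation property for $\Sigma_1$ would therefore give the AP for $\Gamma$. As for $\Sigma_2$, the functions $(g,n)\mapsto\max(1-|n|/m,0)$ are positive definite and tend to $1$ pointwise as $m\to\infty$. On $\Sigma_2$ each of them agrees with a finitely supported function. Hence $\Sigma_2$ has the approximation property.

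\section{The diagonal of a crossed product}\label{diagonal}

In this section all crossed products are reduced. Recall that $\dg\A=\A\cap\A^*$.

\begin{theorem}\label{diag}
For a locally compact group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $\dg(\A\rtimes^rG)=\dg(\A)\rtimes^rG$ for every dynamical system $(\A,G,\alpha)$.
\item[(ii)] The same identity holds for every unital $\A$.
\item[(iii)] $\Fub(\C_0)=\C_0\rtimes^rG$ for every $\ca$-dynamical system $(\C,G,\alpha)$ and every invariant $\ca$-subalgebra $\C_0\subseteq\C$.
\end{itemize}
These conditions hold if $G$ has the AP, and they fail if $G$ is not exact.
\end{theorem}

\begin{proof}
Since $(\A\rtimes^rG)^*=\A^*\rtimes^rG$, formula \eqref{Fub} gives
\[
\dg(\A)\rtimes^rG\subseteq\dg(\A\rtimes^rG)\subseteq\Fub(\A)\cap\Fub(\A^*)=\Fub(\dg\A).
\]
So (iii) implies (i), which implies (ii).

Assume (ii). We may adjoin a common unit to $\C_0$ and $\C$, because $\C_0^+\rtimes^rG$ meets $\C\rtimes^rG$ in $\C_0\rtimes^rG$. Let $\E=\C*_{\C_0}\C$ be the full amalgamated free product with its induced action, and let $\pi_1,\pi_2\colon\C\to\E$ be the canonical equivariant embeddings.

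If $\pi_1(c)=\pi_2(c)$, then $c\in\C_0$. Indeed, in the universal representation of $\C$ we have $\C_0''\cap\C=\C_0$. So for $c\notin\C_0$ there is a unitary $w\in\C_0'$ which does not commute with $c$. The representations $\id$ and $\Ad w$ then agree on $\C_0$ but not at $c$.

The formula
\[
\theta(c)=\begin{bmatrix}\pi_1(c)&\pi_1(c)-\pi_2(c)\\0&\pi_2(c)\end{bmatrix}
\]
defines a unital equivariant homomorphism $\C\to M_2(\E)$ with closed range $\A$. By the previous paragraph, $\dg\A=\theta(\C_0)$.

Let $\tilde\pi_j\colon\C\rtimes^rG\to\E\rtimes^rG$ be the induced embeddings. By continuity, $\A\rtimes^rG$ contains the matrix
\[
\begin{bmatrix}\tilde\pi_1(x)&\tilde\pi_1(x)-\tilde\pi_2(x)\\0&\tilde\pi_2(x)\end{bmatrix}
\]
for every $x\in\C\rtimes^rG$. Let $x\in\Fub(\C_0)$. By \eqref{Fub},
\[
S_{\xi,\eta}\big(\tilde\pi_1(x)-\tilde\pi_2(x)\big)=(\pi_1-\pi_2)\big(S_{\xi,\eta}(x)\big)=0 .
\]
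The slices separate the points of a reduced crossed product, so $\tilde\pi_1(x)=\tilde\pi_2(x)$. The same then holds for $x^*$. Therefore
\[
\tilde\pi_1(x)\oplus\tilde\pi_1(x)\in\dg(\A\rtimes^rG)=\theta(\C_0)\rtimes^rG .
\]
Looking at the first entry and using the injectivity of $\tilde\pi_1$, we get $x\in\C_0\rtimes^rG$. This proves (iii).

The AP implies (iii) by Corollary~\ref{slice}. If $\I$ is an invariant ideal of $\C$, then by \eqref{Fub} the space $\Fub(\I)$ is the kernel of $\C\rtimes^rG\to(\C/\I)\rtimes^rG$. Hence (iii) implies that $G$ is exact.
\end{proof}

\begin{remark}
Non-exact discrete groups exist \cite{Osa}, so the formula for the diagonal is false in general. We have not decided whether it holds for exact groups without the AP, such as $\SL_3(\bbZ)$. A positive answer for a discrete group would imply Roe's invariant translation approximation property, which is the case $\bbC\subseteq\ell^\infty(G)$ of condition (iii); see \cite{UZ}.
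\end{remark}

\end{document}
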